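# Multivariable $q$-Krawtchouk functions and $q$-Racah polynomials as spherical functions on the Ariki–Koike algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ariki–Koike algebra is the Hecke algebra of the complex reflection group $G(r,1,n)$. For every $r$ we calculate its zonal spherical functions with respect to the Hecke algebra of the symmetric group. On double coset representatives they are explicit $(r-1)$-fold sums, which reduce to Koelink's $q$-Krawtchouk polynomials for $r=2$ and to Mizukawa's spherical functions for $q=1$. On a second family of bases they are orthogonal, self-dual and bispectral polynomials in $r-1$ variables, which for $r=2$ are the $q$-Racah polynomials. We also calculate the zonal spherical functions for all other maximal parabolic subalgebras.

## §1. Introduction

The group $G(r,1,n)$ consists of the $n\times n$ monomial matrices whose non-zero entries are $r$-th roots of unity. Together with the subgroup $S_n$ of permutation matrices it forms a Gelfand pair. Mizukawa [16] identified the zonal spherical functions with multivariable Krawtchouk polynomials, a class introduced by Griffiths [9]. For $r=2$ these are the ordinary Krawtchouk polynomials on the hyperoctahedral group.

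Koelink [13, Thm. 7.8] carried the case $r=2$ over to the Hecke algebra of type $B_n$ with parameters $p$ and $q$. He proved that the normalised value of the $f$-th zonal spherical function on the $d$-th double coset is the $q$-Krawtchouk polynomial
$$
{}_3\varphi_2\left({q^{-f},\,q^{-d},\,-q^{f-n}/p\atop q^{-n},\ 0};q,q\right).\tag{1.1}
$$
This contains Stanton's results [22] on maximal isotropic subspaces over finite fields. More recently Yanagida [24] defined zonal spherical functions for general Gelfand pairs of Iwahori–Hecke algebras and asked for explicit formulas.

Multivariable $q$-Krawtchouk and $q$-Racah polynomials are known in other settings. There are the nested products of Gasper and Rahman [7], see also [8], and the polynomials of type $BC$ of van Diejen and Stokman [5]. To our knowledge the theorems of Koelink and Mizukawa have not had a common generalisation.

We give one for the Ariki–Koike algebra [3], for arbitrary $r$ and $n$ and with all parameters generic. Theorem 5.1 and Corollary 5.2 give the zonal spherical functions on every double coset, and Theorem 5.4 gives their biorthogonality relations. For $r\geq3$ no choice of weights makes the double coset basis orthogonal. We therefore construct a family of orthogonal bases depending on $r$ further parameters. On these bases the zonal spherical functions are basic hypergeometric orthogonal polynomials in $r-1$ variables, with explicit weights, norms, duality and difference equations (Theorems 6.1–6.3). These polynomials appear to be new for $r\ge3$. For $r=2$ they are the general $q$-Racah polynomials, with (1.1) as a limit case. Finally, Theorem 7.1 treats the remaining maximal parabolic subalgebras, which correspond to $G(r,1,m)\times S_{n-m}$.

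The method rests on one observation. The generating function of the coset representatives acts on the invariant vector as a weight function of Tarasov and Varchenko [23]. Its Hecke symmetrisation is the domain wall partition function [11], which is symmetric in its two sets of variables. Resolvents of the kind we use also occur in the fusion procedure [17]. The interpolation polynomials of §4 are degenerations of those of Ito and Noumi [10]. Deriving orthogonality from a change between bases in $q$ and in $q^{-1}$ follows Rosengren's treatment of one variable [19].

In §2 we realise the induced representation on a finite set of points. The coset representatives are studied in §3 and the interpolation polynomials in §4. The zonal spherical functions are calculated in §5. The orthogonal polynomials are the subject of §6, and the other parabolic subalgebras that of §7.

*Notation.* We use the notation of [6] for $(a;q)_k$, $q$-binomial coefficients and basic hypergeometric series. We put $N=r-1$, and $\Delta(z)=\prod_{i<j}(z_j-z_i)$ for any sequence $z$. The set of $\lambda=(\lambda_0,\dots,\lambda_N)\in\mathbb Z_+^r$ with sum $n$ is $\mathcal C_n$, and $e_0,\dots,e_N$ are the unit vectors. A word $w\in\Omega=\{0,\dots,N\}^n$ has content $\lambda$ if each letter $i$ occurs $\lambda_i$ times. These words form the set $\Omega_\lambda$.

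## §2. The Ariki–Koike algebra and an induced representation

Let $\mathbb K$ be a field of characteristic zero with non-zero elements $q,Q_0,\dots,Q_N$. We assume that $q$ is not a root of unity and that $Q_i/Q_j\notin q^{\mathbb Z}$ for $i\ne j$. Indeterminates are adjoined to $\mathbb K$ when needed. Put $F(x)=\prod_{i=0}^N(x-Q_i)$.

The Ariki–Koike algebra $\mathcal H_n$ has generators $T_0,\dots,T_{n-1}$. They satisfy the braid relations of type $B_n$, in which $T_0T_1T_0T_1=T_1T_0T_1T_0$, and
$$
F(T_0)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\le i<n).
$$
The subalgebra $\mathcal F_n$ generated by $T_1,\dots,T_{n-1}$ is the Hecke algebra of $S_n$. The index representation is given by $\iota(T_0)=Q_0$ and $\iota(T_i)=q$ for $i\geq1$. We put
$$
V_n=\operatorname{Ind}_{\mathcal F_n}^{\mathcal H_n}\iota,\qquad P=\sum_{\sigma\in S_n}T_\sigma\Big/\sum_{\sigma\in S_n}q^{\ell(\sigma)}.
$$

We use two standard facts. First, the elements $X_1=T_0$, $X_{i+1}=q^{-1}T_iX_iT_i$ commute, and the elements $X_1^{a_1}\cdots X_n^{a_n}T_\sigma$ with $a\in\Omega$, $\sigma\in S_n$ form a basis of $\mathcal H_n$ [3]. So $\dim V_n=r^n$.

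Second, replacing the relation $F(T_0)=0$ by the invertibility of $T_0$ gives the affine Hecke algebra. Its module induced from $\iota|_{\mathcal F_n}$ is $\mathbb K[x_1^{\pm1},\dots,x_n^{\pm1}]$, where $X_l$ acts as multiplication by $x_l$ and
$$
T_ig=qg+\frac{x_{i+1}-qx_i}{x_{i+1}-x_i}\,(s_ig-g),\qquad 1\le i<n,\tag{2.1}
$$
see [15]. Here $s_i$ interchanges $x_i$ and $x_{i+1}$. We also apply (2.1) to rational functions. Note that $T_i$ commutes with multiplication by $s_i$-invariant functions, and that $Pg$ is symmetric.

For $w\in\Omega$ define
$$
z_j(w,l)=Q_j\,q^{\#\{i<l\,\mid\, w_i=j\}},\qquad x_l(w)=z_{w_l}(w,l).
$$
For $w\in\Omega_\lambda$ the point $x(w)$ is a permutation of
$$
x_\lambda=(Q_0,Q_0q,\dots,Q_0q^{\lambda_0-1},\ \dots,\ Q_N,Q_Nq,\dots,Q_Nq^{\lambda_N-1}).
$$
By telescoping, for $1\le l\le n+1$,
$$
\prod_{i<l}\frac{u-qx_i(w)}{u-x_i(w)}=\frac1{F(u)}\prod_{j=0}^N\bigl(u-z_j(w,l)\bigr).\tag{2.2}
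$$

**Proposition 2.1.** *Evaluation at the points $x(w)$ identifies $V_n$ with the space of functions on $\Omega$, with generating vector $1$. The subspaces $U_\lambda$ of functions supported on $\Omega_\lambda$ are irreducible and pairwise inequivalent. A function is $\mathcal F_n$-invariant, i.e. $T_ig=qg$ for $1\le i<n$, if and only if it is constant on each $\Omega_\lambda$.*

*Proof.* The points $x(w)$ are distinct, so evaluation is surjective. Let $\alpha_i(w)$ be the value at $x(w)$ of the fraction in (2.1). It vanishes precisely when $w_i=w_{i+1}$. In the other case $s_ix(w)=x(s_iw)$. So the action descends to functions on $\Omega$, with
$$
(T_ig)(w)=qg(w)+\alpha_i(w)\bigl(g(s_iw)-g(w)\bigr).\tag{2.3}
$$
Since $F(x_1(w))=0$, this is an $\mathcal H_n$-module. It is generated by the invariant vector $1$ and has dimension $r^n$, so it is $V_n$. The eigenvalues of the $X_l$ separate the words, and the $T_i$ connect all words of the same content. This gives irreducibility and inequivalence. The last statement follows from (2.3). ∎

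We define the *zonal spherical function* $\phi_\lambda$ on $\mathcal H_n$ by
$$
\phi_\lambda(h)=(Ph\cdot1)(x_\lambda),\qquad\lambda\in\mathcal C_n.\tag{2.4}
$$
This is the scalar by which $PhP$ acts on the invariant vector of $U_\lambda$. So the $\phi_\lambda$ are the characters of the commutative algebra $P\mathcal H_nP$, and $\phi_{ne_0}=\iota$.

**Lemma 2.2.** *Put*
$$
\pi(w)=\prod_{l=1}^n\prod_{j\ne w_l}\frac1{x_l(w)-z_j(w,l)},\qquad \pi_\lambda=\pi_\lambda(Q)=\sum_{w\in\Omega_\lambda}\pi(w).
$$
*With $x=x_\lambda$ and $z_j=Q_jq^{\lambda_j}$ we have*
$$
\pi_\lambda=(q^{-n};q)_n\,\frac{\Delta(z)}{\Delta(Q)}\prod_{l=1}^n\frac{qx_l}{F(qx_l)}.\tag{2.5}
$$
*The value of $Pg$ on $\Omega_\lambda$ is $\pi_\lambda^{-1}\sum_{w\in\Omega_\lambda}\pi(w)g(w)$.*

*Proof.* Splitting off the last letter gives
$$
\pi_\lambda=\sum_{i:\,\lambda_i>0}\pi_{\lambda-e_i}\prod_{j\ne i}(z_i/q-z_j)^{-1}.
$$
For the right hand side of (2.5) this recurrence becomes
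$$
\sum_{i=0}^N\frac{F(z_i)}{z_i\prod_{j\ne i}(z_i-z_j)}=1-q^{-n},
$$
where the terms with $\lambda_i=0$ vanish. This is the residue theorem for $F(t)/\bigl(t\prod_j(t-z_j)\bigr)$. So (2.5) follows by induction on $n$, and in particular $\pi_\lambda\ne0$.

Let $w_l=i\ne j=w_{l+1}$, and now write $z=z(w,l)$. The product of $\alpha_l(w)$ with the factors of $\pi(w)$ at the positions $l$ and $l+1$ is
$$
-(z_i-z_j)^{-2}\prod_{s\ne i,j}(z_i-z_s)^{-1}(z_j-z_s)^{-1}.
$$
Hence $\pi(w)\alpha_l(w)=\pi(s_lw)\alpha_l(s_lw)$. By (2.3) the functional $L(g)=\sum_{w\in\Omega_\lambda}\pi(w)g(w)$ satisfies $L(T_lg)=qL(g)$. So $L(Pg)=L(g)$, which proves the last statement since $Pg$ is constant on $\Omega_\lambda$. ∎

## §3. Coset representatives and their generating function

For polynomials $f,f_1,\dots,f_n$ define
$$
t_l(f)=T_{l-1}\cdots T_1f(T_0),\qquad T[f_1,\dots,f_n]=q^{-\binom n2}\,t_1(f_1)\,t_2(f_2)\cdots t_n(f_n).
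$$
Then $\iota(T[f_1,\dots,f_n])=\prod_lf_l(Q_0)$. We also allow the functions
$$
\kappa_y(x)=\frac{x}{1-yx}=\sum_{a\ge1}y^{a-1}x^a .
$$
In $\mathcal H_n$ only the classes of the $f_l$ in $\mathbb K[x]/(F)$ matter. The $\kappa_y$ span this quotient, since $F(0)\ne0$.

For $a\in\Omega$ let $T_{(a)}$ be the product, in increasing order of $l$, of the $t_l(x^{a_l})$ with $a_l>0$. These are the reduced words of Bremke and Malle [4] for the cosets in $G(r,1,n)/S_n$. The double coset is determined by the content of $a$. For $r=2$ they are the minimal coset representatives used in [13], with the generators numbered in reverse.

**Proposition 3.1.** (i) *In the representation (2.1),*
$$
T[\kappa_{y_1},\dots,\kappa_{y_n}]\cdot1=q^{-\binom n2}\,x_1\cdots x_n\,W(x;y),\tag{3.1}
$$
*where*
$$
W(x;y)=\prod_{l=1}^n\frac1{1-x_ly_l}\prod_{i<l}\frac{1-qx_iy_l}{1-x_iy_l}.
$$

(ii) *The vectors $T_{(a)}\cdot1$, $a\in\Omega$, form a basis of $V_n$, and*
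$$
\iota(T_{(a)})^{-1}\,T_{(a)}\cdot1=Q_0^{-a_1-\dots-a_n}\,T[x^{a_1},\dots,x^{a_n}]\cdot1 .
$$

*Proof.* Formula (2.1) gives
$$
T_i\,\kappa_y(x_i)=\kappa_y(x_{i+1})\,\frac{1-qyx_i}{1-yx_i},\tag{3.2}
$$
and hence
$$
t_l(\kappa_y)\cdot1=\kappa_y(x_l)\prod_{i<l}\frac{1-qyx_i}{1-yx_i}.
$$
It follows that $t_l(f)\cdot1$ is symmetric in $x_1,\dots,x_{l-1}$ for every $f$. So multiplication by this function commutes with $t_i(f_i)$ for $i<l$, and
$$
t_1(f_1)\cdots t_n(f_n)\cdot1=\prod_{l=1}^n\bigl(t_l(f_l)\cdot1\bigr).
$$
This proves (i). The same argument applies when factors are omitted. Since $t_l(1)\cdot1=q^{l-1}$, we obtain the identity in (ii).

As a polynomial in $x_l$ over $\mathbb K[x_1,\dots,x_{l-1}]$, the function $t_l(x^a)\cdot1$ has degree $a$ and constant leading coefficient. So the $T[x^{a_1},\dots,x^{a_n}]\cdot1$ with $a\in\mathbb Z_+^n$ form a basis of $\mathbb K[x_1,\dots,x_n]$, and they span $V_n$. Reducing each $x^{a_l}$ modulo $F$ shows that the $r^n$ vectors with $a\in\Omega$ already span $V_n$. ∎

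Let $Z(x;y)=PW(x;y)$, with $P$ acting on $x$. The following symmetry is known from the determinant formula for the domain wall partition function [11]. We give a direct proof.

**Lemma 3.2.** *$Z(x;y)$ is symmetric in $x$ and in $y$, and $Z(x;y)=Z(y;x)$.*

*Proof.* Let a bar denote reversal of a sequence, so that $W(x;y)=W(\bar y;\bar x)$. Let $\bar T_i$ be the operator (2.1) with $(y_{i+1},y_i)$ in place of $(x_i,x_{i+1})$. We can write
$$
W=h\,(1-qx_iy_{i+1})(1-x_{i+1}y_i),
$$
with $h$ symmetric in $x_i,x_{i+1}$ and in $y_i,y_{i+1}$. Then (2.1) gives
$$
(T_i-q)W=h\,(x_{i+1}-qx_i)(y_i-qy_{i+1})=(\bar T_i-q)W .
$$
Operators in $x$ commute with operators in $y$, so $T_{i_1}\cdots T_{i_s}W=\bar T_{i_s}\cdots\bar T_{i_1}W$. Summing over $S_n$ gives $Z(x;y)=Z(\bar y;\bar x)$. Since $Z$ is symmetric in its first set of variables, all statements follow. ∎

In particular $\phi_\lambda(T[f_1,\dots,f_n])$ is symmetric in $f_1,\dots,f_n$.

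## §4. Interpolation polynomials

Let $\mathcal S$ be the space of symmetric polynomials in $n$ variables which have degree at most $N$ in each variable. Its dimension is $\#\mathcal C_n$. Following [10], we define
$$
E_\lambda(\eta_1,\dots,\eta_n)=\sum_{w\in\Omega_\lambda}\ \prod_{l=1}^n\prod_{j\ne w_l}\frac{\eta_l-z_j(w,l)}{x_l(w)-z_j(w,l)}.\tag{4.1}
$$

**Proposition 4.1.** *With $1/y=(1/y_1,\dots,1/y_n)$ we have*
$$
Z(x_\lambda;y)=\frac{E_\lambda(1/y)}{\pi_\lambda}\prod_{l=1}^n\frac{y_l^N}{\prod_{j=0}^N(1-Q_jy_l)}.\tag{4.2}
$$
*Moreover $E_\lambda\in\mathcal S$, $E_\lambda(x_\nu)=\delta_{\lambda\nu}$, and*
$$
g=\sum_{\lambda\in\mathcal C_n}g(x_\lambda)E_\lambda\qquad(g\in\mathcal S).\tag{4.3}
$$
*Finally, with $x=x_\lambda$ and $z_j=Q_jq^{\lambda_j}$, the number $\omega_\lambda=E_\lambda(0,\dots,0)$ equals*
$$
\omega_\lambda=\frac{q^{\binom n2}(-F(0))^n\,\pi_\lambda}{x_1\cdots x_n}=(q;q)_n\,\frac{\Delta(z)}{\Delta(Q)}\prod_{i,j=0}^N\frac1{(qQ_i/Q_j;q)_{\lambda_i}}.\tag{4.4}
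$$

*Proof.* By (2.2),
$$
W(x(w);y)=\prod_{l=1}^n\frac{\prod_{j\ne w_l}\bigl(1-y_lz_j(w,l)\bigr)}{\prod_j(1-y_lQ_j)}.
$$
Now (4.2) follows from Lemma 2.2, and then $E_\lambda\in\mathcal S$ by Lemma 3.2.

At $\eta=x(w')$ the term of (4.1) indexed by $w$ is $1$ if $w=w'$. Otherwise its factor at the first position where $w$ and $w'$ differ is zero. So $E_\lambda(x_\nu)=\delta_{\lambda\nu}$, and (4.3) follows by counting dimensions.

The first equality in (4.4) follows from $\prod_{j\ne w_l}(-z_j(w,l))=-q^{l-1}F(0)/x_l(w)$. The second follows from (2.5). ∎

For $k=(k_1,\dots,k_N)\in\mathbb Z_+^N$ put $|k|=k_1+\dots+k_N$ and
$$
A_\lambda(k)=q^{|k|}\prod_{1\le i<j\le N}\frac{Q_iq^{k_i}-Q_jq^{k_j}}{Q_i-Q_j}\ \prod_{i=1}^N\prod_{j=0}^N\frac{(q^{-\lambda_j}Q_i/Q_j;q)_{k_i}}{(qQ_i/Q_j;q)_{k_i}},
$$
$$
c_\lambda=\frac1{(q;q)_n}\prod_{j=0}^N(qQ_j/Q_0;q)_{\lambda_j},\qquad p_k(x)=\prod_{i=1}^N\bigl(q^{k_i}-x/Q_i\bigr).
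$$
All sums over $k$ run over $0\le k_i\le\lambda_i$, $1\le i\le N$.

**Proposition 4.2.** *We have*
$$
E_\lambda(\eta)=\omega_\lambda c_\lambda\sum_kA_\lambda(k)\prod_{l=1}^np_k(\eta_l).
$$

*Proof.* With $x$ and $z$ as in (4.4), put
$$
G_\lambda(t)=\prod_{j=0}^N\prod_{s=0}^{\lambda_j}(t-Q_jq^s)=F(t)\prod_l(t-qx_l)=\prod_j(t-z_j)\prod_l(t-x_l).
$$
For $0\le i\le N$ and $1\le m\le N$, let $M_{im}(\eta)$ be the sum of the residues of $t^{m-1}\prod_l(t-\eta_l)/G_\lambda(t)$ at $Q_i,Q_iq,\dots,Q_iq^{\lambda_i}$. This function is $O(t^{-2})$ at infinity, so the $N+1$ rows of $M$ add up to zero. Each entry is symmetric and has degree at most one in each $\eta_l$. Hence $D=\det(M_{im})_{i,m=1}^N$ belongs to $\mathcal S$.

If $\nu\ne\lambda$, then $\nu_j>\lambda_j$ for some $j$, and row $j$ of $M(x_\nu)$ vanishes. So $D(x_\nu)=0$; for $j=0$ this holds because the remaining rows then add up to zero. Further, $M_{im}(x_\lambda)=z_i^{m-1}/\prod_{j\ne i}(z_i-z_j)$, which gives $D(x_\lambda)=(-1)^{\binom N2}/\Delta(z)$. By (4.3),
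$$
E_\lambda=(-1)^{\binom N2}\Delta(z)\,D.
$$

Expanding $D$ by linearity in the rows gives
$$
D=\sum_k\Delta(Q_1q^{k_1},\dots,Q_Nq^{k_N})\prod_{i=1}^N\frac{\prod_l(Q_iq^{k_i}-\eta_l)}{G_\lambda'(Q_iq^{k_i})}.
$$
The product forms of $G_\lambda$ give $G_\lambda'(Q_i)=F'(Q_i)\prod_l(Q_i-qx_l)$ and
$$
\frac{G_\lambda'(Q_i)}{G_\lambda'(Q_iq^{s})}=q^s\prod_{j=0}^N\frac{(q^{-\lambda_j}Q_i/Q_j;q)_s}{(qQ_i/Q_j;q)_s}\qquad(0\le s\le\lambda_i).
$$
Also $\Delta(Q_1,\dots,Q_N)/\prod_{i\ge1}F'(Q_i)=(-1)^{\binom N2}/\Delta(Q)$. Therefore
$$
E_\lambda(\eta)=\frac{\Delta(z)}{\Delta(Q)}\sum_kA_\lambda(k)\prod_{l=1}^n\prod_{i=1}^N\frac{Q_iq^{k_i}-\eta_l}{Q_i-qx_l}.
$$
By (4.4) this is the stated formula. ∎

## §5. Zonal spherical functions and multivariable $q$-Krawtchouk functions

Let $\tau(f)$ be the constant term of the remainder of $f$ modulo $F$. By Lagrange interpolation,
$$
\tau(f)=-F(0)\sum_{i=0}^N\frac{f(Q_i)}{Q_iF'(Q_i)}.
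$$
For a polynomial $g$ of degree at most $N$, partial fractions then give
$$
\tau(\kappa_y\,g)=-F(0)\,\frac{y^Ng(1/y)}{\prod_{j=0}^N(1-Q_jy)}.\tag{5.1}
$$
In particular,
$$
\tau(\kappa_y\,p_k)=\kappa_y(Q_0)\prod_{i=1}^N\frac{1-yQ_iq^{k_i}}{1-yQ_i}.\tag{5.2}
$$
We write $\tau^{\otimes n}$ for $\tau$ applied in each of the variables $x_1,\dots,x_n$.

**Theorem 5.1.** *For all $\lambda\in\mathcal C_n$ and all $f_1,\dots,f_n$,*
$$
\phi_\lambda\bigl(T[f_1,\dots,f_n]\bigr)=\frac1{\omega_\lambda}\,\tau^{\otimes n}\bigl(f_1(x_1)\cdots f_n(x_n)E_\lambda(x)\bigr)=c_\lambda\sum_kA_\lambda(k)\prod_{l=1}^n\tau(f_l\,p_k).
$$

*Proof.* By multilinearity it suffices to prove the first equality for $f_l=\kappa_{y_l}$. By (3.1) the left hand side is then $q^{-\binom n2}x_1\cdots x_nZ(x;y)$ at $x=x_\lambda$. By (5.1) and (4.2) the middle expression is $\omega_\lambda^{-1}(-F(0))^n\pi_\lambda Z(x_\lambda;y)$. These agree by (4.4). The second equality is Proposition 4.2. ∎

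**Corollary 5.2.** *Define $h_0(k)=q^{|k|}$ and*
$$
\sum_{s\ge1}h_s(k)\,t^{s-1}=\frac1{1-t}\prod_{i=1}^N\frac{1-tq^{k_i}Q_i/Q_0}{1-tQ_i/Q_0}.
$$
*If $a\in\Omega$ has content $\mu$, then*
$$
\frac{\phi_\lambda(T_{(a)})}{\iota(T_{(a)})}=c_\lambda\sum_kA_\lambda(k)\prod_{s=0}^Nh_s(k)^{\mu_s}.\tag{5.3}
$$

*Proof.* By (5.2) and $\tau(p_k)=p_k(0)$ we have $\tau(x^sp_k)=Q_0^sh_s(k)$. Now use Proposition 3.1(ii) and Theorem 5.1. ∎

Since the $T_{(a)}\cdot1$ form a basis of $V_n$, formula (5.3) determines $\phi_\lambda$ on all of $\mathcal H_n$.

*Remark 5.3.* (i) Let $r=2$, $\lambda=(n-f,f)$ and $\mu=(n-d,d)$. Since $h_1=1$, the right hand side of (5.3) is
$$
c_\lambda\;{}_2\varphi_1\left({q^{-f},\,q^{f-n}Q_1/Q_0\atop qQ_1/Q_0};q,q^{n-d+1}\right)={}_3\varphi_2\left({q^{-f},\,q^{-d},\,q^{f-n}Q_1/Q_0\atop q^{-n},\ 0};q,q\right),
$$
by [6, (III.7)]. For $(Q_0,Q_1)=(p,-1)$ this is Koelink's formula (1.1).

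(ii) The polynomial $PT[f_1,\dots,f_n]\cdot1$ is regular at $q=1$, where it becomes the average of $\prod_lf_l(x_l)$ over $S_n$. So by (2.4) the values in Theorem 5.1 specialise to the average of $\prod_lf_l(Q_{w_l})$ over $w\in\Omega_\lambda$. These averages are the multivariable Krawtchouk polynomials of [9]. When $F(x)=x^r-1$ and the $f_l$ are monomials, they are Mizukawa's spherical functions [16].

The form $\tau(fg)$ is non-degenerate on the polynomials of degree at most $N$. Let $f_0,\dots,f_N$ and $g_0,\dots,g_N$ be any pair of dual bases. For example, if $F=\sum_iF_ix^i$, then the basis dual to $f_s=x^s$ is
$$
g_0=1,\qquad g_s=-\bigl(F_{s+1}x+F_{s+2}x^2+\dots+F_rx^{r-s}\bigr)/F_0\quad(s\geq1).
$$
Put $K_\lambda(\mu)=\phi_\lambda(T[f_{a_1},\dots,f_{a_n}])$ for $a\in\Omega_\mu$, and define $K^*_\lambda(\nu)$ by
$$
\sum_{\nu\in\mathcal C_n}K_\lambda^*(\nu)\,t_0^{\nu_0}\cdots t_N^{\nu_N}=\prod_{i=0}^N\prod_{j=0}^{\lambda_i-1}\Bigl(\sum_{s=0}^Nt_s\,g_s(Q_iq^j)\Bigr).
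$$

**Theorem 5.4.** *With the weights (4.4),*
$$
\sum_{\lambda\in\mathcal C_n}\omega_\lambda K_\lambda(\mu)K_\lambda^*(\nu)=\delta_{\mu\nu},\qquad\sum_{\mu\in\mathcal C_n}K_\lambda(\mu)K_{\lambda'}^*(\mu)=\frac{\delta_{\lambda\lambda'}}{\omega_\lambda}.
$$

*Proof.* We have $K^*_\lambda(\nu)=m_\nu(x_\lambda)$, where $m_\nu=\sum_{w\in\Omega_\nu}\prod_lg_{w_l}(x_l)\in\mathcal S$. By Theorem 5.1 and (4.3) the first sum equals $\tau^{\otimes n}\bigl(m_\nu\prod_lf_{a_l}(x_l)\bigr)=\delta_{\mu\nu}$. The second relation follows because the matrices are square. ∎

*Remark 5.5.* For $r\ge3$ there are no weights on $\mathcal C_n$ for which the functions (5.3) of $\lambda$ are orthogonal, in the bilinear sense, with non-zero norms. Indeed, by Theorem 5.4 with $\nu=ne_0$, orthogonality to the constant function forces the weights to be proportional to $\omega_\lambda$. From $T_ix_i=x_{i+1}$ we see that $\phi_\lambda(T_0)$ is a constant multiple of $x_1+\dots+x_n$ at $x_\lambda$. By Theorem 5.1 and (4.3) its squared norm is then a multiple of $\tau(x^2)$, which is zero.

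## §6. Orthogonal bases and multivariable $q$-Racah polynomials

Choose non-zero $b_0,\dots,b_N\in\mathbb K$ with $b_i/b_j\notin q^{\mathbb Z}$ for $i\ne j$ and $Q_ib_j\notin q^{\mathbb Z}$ for all $i,j$. Let $y_\mu$ be the point $x_\mu$ formed with $b$ instead of $Q$. For $y=y_\mu$ put
$$
B_\mu=T[\kappa_{y_1},\dots,\kappa_{y_n}]\big/\iota\bigl(T[\kappa_{y_1},\dots,\kappa_{y_n}]\bigr)\in\mathcal H_n .
$$
Define the terminating multiple basic hypergeometric series
$$
R_\lambda(\mu)=R_\lambda(\mu;Q,b)=c_\lambda\sum_kA_\lambda(k)\prod_{i=1}^N\prod_{j=0}^N\frac{(Q_ib_jq^{\mu_j};q)_{k_i}}{(Q_ib_j;q)_{k_i}}.\tag{6.1}
$$
The product of the $r$ numbers $b_jq^{\mu_j}$ does not depend on $\mu$. So each $\prod_j(1-q^sQ_ib_jq^{\mu_j})$ has degree one in their first $N$ elementary symmetric functions. Since $A_\lambda(\lambda_1,\dots,\lambda_N)\neq0$, the function $R_\lambda$ is a polynomial of total degree $n-\lambda_0$ in these $N$ variables.

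**Theorem 6.1.** *We have $\phi_\lambda(B_\mu)=R_\lambda(\mu)$.*

*Proof.* Insert (5.2) in Theorem 5.1, and use $(aq^k;q)_m/(a;q)_m=(aq^m;q)_k/(a;q)_k$. ∎

With $\pi_\lambda(Q)$ given by (2.5), put
$$
\rho_\lambda(Q,b)=\pi_\lambda(Q)\prod_{i,j=0}^N(Q_ib_j;q)_{\lambda_i},\qquad\beta_\mu=\prod_{j=0}^N(Q_0b_j;q)_{\mu_j},
$$
$$
\xi_\lambda=q^{-\binom n2}\prod_{i=0}^Nq^{\binom{\lambda_i}2}(Q_i/Q_0)^{\lambda_i}.
$$

**Theorem 6.2.** *The orthogonality relations*
$$
\sum_{\mu\in\mathcal C_n}\frac{\rho_\mu(b,Q)}{\beta_\mu^2}\,R_\lambda(\mu)R_{\lambda'}(\mu)=\delta_{\lambda\lambda'}\,\frac{\xi_\lambda^2}{\rho_\lambda(Q,b)},\tag{6.2}
$$
$$
\sum_{\lambda\in\mathcal C_n}\frac{\rho_\lambda(Q,b)}{\xi_\lambda^2}\,R_\lambda(\mu)R_\lambda(\nu)=\delta_{\mu\nu}\,\frac{\beta_\mu^2}{\rho_\mu(b,Q)}\tag{6.3}
$$
*hold. In particular the $PB_\mu P$ form a basis of $P\mathcal H_nP$ which is orthogonal for the weights in (6.3). The polynomials are self-dual:*
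$$
\frac{R_\lambda(\mu;Q,b)}{R_\lambda(ne_0;Q,b)}=\frac{R_\mu(\lambda;b,Q)}{R_\mu(ne_0;b,Q)},\qquad R_\lambda(ne_0;Q,b)=\frac{\xi_\lambda\,(Q_0b_0;q)_n}{\prod_{i=0}^N(Q_ib_0;q)_{\lambda_i}}.\tag{6.4}
$$

*Proof.* Theorem 6.1 and (3.1) give
$$
R_\lambda(\mu)=\xi_\lambda\beta_\mu\,Z(x_\lambda;y_\mu).\tag{6.5}
$$
For $\lambda=ne_0$ this says that $Z(x_{ne_0};y_\mu)=1/\beta_\mu$. Now (6.4) follows from Lemma 3.2.

Let $E^b_\mu$ be the polynomial (4.1) formed with $b$. By Lemma 3.2 and (4.2),
$$
g(x):=Z(x;y_\mu)\prod_{l=1}^n\prod_{j=0}^N(1-b_jx_l)=\frac{(x_1\cdots x_n)^N}{\pi_\mu(b)}\,E^b_\mu(1/x).
$$
So $g\in\mathcal S$, and $g(1/y)=\delta_{\mu\nu}\,(y_1\cdots y_n)^{-N}/\pi_\mu(b)$ for $y=y_\nu$. Evaluate (4.3) at $1/y_\nu$, and express $E_\lambda(1/y_\nu)$ by (4.2). The result is
$$
\sum_\lambda\rho_\lambda(Q,b)\,Z(x_\lambda;y_\mu)\,Z(x_\lambda;y_\nu)=\frac{\delta_{\mu\nu}}{\rho_\mu(b,Q)}.
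$$
By (6.5) this is (6.3). Interchanging $Q$ and $b$ in it gives (6.2). ∎

For the difference equations we put
$$
F_*(u)=\prod_{i=1}^N(u-Q_i),\qquad G(u)=\prod_{j=0}^N(u-b_j^{-1}),\qquad \zeta_j=b_j^{-1}q^{-\mu_j}.
$$
For $0\le i,j\le N$ with $i\ne j$ define
$$
C_{ij}(u;\mu)=\frac{u\,(q\zeta_i-Q_0)\,G(\zeta_i)\,F_*(\zeta_j)}{\zeta_i\,(q\zeta_i-\zeta_j)\prod_{s\ne i}(\zeta_i-\zeta_s)}\prod_{s\ne i,j}\frac{u-\zeta_s}{\zeta_j-\zeta_s}.
$$
This vanishes if $\mu_i=0$.

**Theorem 6.3.** *Identically in $u$,*
$$
\sum_{i\ne j}C_{ij}(u;\mu)\bigl(R_\lambda(\mu-e_i+e_j)-R_\lambda(\mu)\bigr)=\Bigl(\prod_{j=0}^N(u-Q_jq^{\lambda_j})-(u-Q_0q^n)F_*(u)\Bigr)R_\lambda(\mu).
$$

The coefficients of $u,\dots,u^N$ are therefore $N$ commuting difference operators, and their joint eigenvalues determine $\lambda$. By (6.4) the theorem also gives recurrence relations in $\lambda$ for multiplication by each of the $N$ variables.

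*Proof.* We use an operator familiar from the algebraic Bethe ansatz [14]. For $g\in\mathcal S$ put
$$
(\mathcal Ag)(x)=F(u)\,g(x)\prod_{l=1}^n\frac{u-qx_l}{u-x_l}+\sum_{l=1}^n\frac{uF(x_l)}{x_l-u}\,d_l(x)\,g(x)\big|_{x_l=u},
$$
where $d_l(x)=(1-q)\prod_{i\ne l}(x_l-qx_i)/(x_l-x_i)$.

The function $\mathcal Ag$ is symmetric, so its possible simple poles along $x_i=x_l$ cancel. Its residue at $x_l=u$ is zero, and it is $O(x_l^N)$ at infinity. Hence $\mathcal Ag\in\mathcal S$.

At $x=x_\nu$ the sum over $l$ vanishes, because every entry of $x_\nu$ is a zero of $F$ or is $q$ times another entry. So (2.2) and (4.3) give
$$
\mathcal AE_\lambda=\prod_{j=0}^N(u-Q_jq^{\lambda_j})\,E_\lambda .\tag{6.6}
$$

We evaluate (6.6) at $\eta_\mu=1/y_\mu$. There $d_l=0$ unless the $l$-th entry is $q\zeta_i$ for some $i$ with $\mu_i>0$. At $x=\eta_\mu$ we have
$$
\prod_l\frac{u-qx_l}{u-x_l}=\prod_j\frac{u-q/b_j}{u-q\zeta_j},
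$$
and taking the residue at $u=q\zeta_i$ gives $d_l=G(\zeta_i)\big/\bigl(\zeta_i\prod_{s\ne i}(\zeta_i-\zeta_s)\bigr)$. Lagrange interpolation in $u$, at the nodes $q\zeta_i$ and $\zeta_j$ $(j\ne i)$, writes $g|_{x_l=u}$ as a multiple of $g(\eta_\mu)$ plus
$$
\sum_{j\ne i}\frac{u-q\zeta_i}{\zeta_j-q\zeta_i}\prod_{s\ne i,j}\frac{u-\zeta_s}{\zeta_j-\zeta_s}\ g(\eta_{\mu-e_i+e_j}).
$$
Thus (6.6) becomes a difference equation for $E_\lambda(\eta_\mu)$ whose coefficients do not depend on $\lambda$.

By (6.5) and (4.2), $R_\lambda(\mu)$ equals $E_\lambda(\eta_\mu)/E_{ne_0}(\eta_\mu)$ up to a factor independent of $\mu$. By (4.1), $E_{ne_0}(\eta)$ is a multiple of $\prod_lF_*(\eta_l)$. So dividing the equation by $E_{ne_0}(\eta_\mu)$ gives an equation for $R_\lambda$ in which the coefficient of the shift $e_j-e_i$ is multiplied by $F_*(\zeta_j)/F_*(q\zeta_i)$. This coefficient is then $C_{ij}(u;\mu)$. The diagonal coefficient is determined by the case $\lambda=ne_0$, where $R_\lambda=1$. ∎

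*Remark 6.4.* Let the parameters be real with $q>0$. Suppose that the closed intervals with end points $b_j$, $b_jq^{n-1}$ and the points $1/Q_i$ are disjoint and alternate along the real line. Then the weights in (6.2) all have the same sign. To see this, use the definition of $\pi_\mu(b)$ as a sum over words. It writes $\rho_\mu(b,Q)$ as a sum of products of $n$ residues of functions $\prod_i(1-Q_it)/\prod_j(t-z_j)$, with $z_j$ in the $j$-th interval. By interlacing all these residues have one sign. So the $R_\lambda$ are orthogonal polynomials for a positive measure.

*Remark 6.5.* For $r=2$, $\lambda=(n-f,f)$ and $\mu=(n-d,d)$, the series (6.1) is
$$
c_\lambda\;{}_4\varphi_3\left({q^{-f},\ q^{f-n}Q_1/Q_0,\ Q_1b_0q^{n-d},\ Q_1b_1q^d\atop qQ_1/Q_0,\ Q_1b_0,\ Q_1b_1};q,q\right).
$$
This balanced series is a multiple of the general $q$-Racah polynomial. The limit $b_0\to\infty$, $b_1\to0$ gives the series in Remark 5.3(i). For $q=1$ and any $r$, Remark 5.3(ii) gives the Krawtchouk polynomials attached to a Cauchy matrix, cf. Sasaki [21].

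Series of the shape (6.1) and their transformations have been studied by Kajihara [12], and we do not claim (6.4) as a new series identity. Rosengren [20] used domain wall partition functions to obtain biorthogonality relations for elliptic series of this type. We have not determined whether (6.2) can be recovered from those relations by a limit.

## §7. The other maximal parabolic subalgebras

Let $n=m+n'$ with $m,n'\ge1$, and let $\mathcal P$ be the subalgebra generated by the $T_i$ with $i\ne m$. Under our assumptions $\mathcal H_n$ is semisimple [1]. Its irreducible modules are labelled by $r$-tuples of partitions and have bases of standard tableaux. If $l$ lies in row $s$ and column $t$ of component $i$, then $X_l$ acts on the tableau by $Q_iq^{t-s}$ [3].

By Pieri's rule, an irreducible module contains a vector $v\neq0$ on which $\mathcal P$ acts by $\iota$ if and only if its label is
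$$
\bigl((m+\lambda_0,\lambda_r),(\lambda_1),\dots,(\lambda_N)\bigr),\qquad\lambda_0+\dots+\lambda_r=n',\quad\lambda_r\le m,
$$
with $\lambda\in\mathbb Z_+^{r+1}$. The vector $v$ is then unique up to a scalar.

Let $\varepsilon\in\mathcal H_m$ be the idempotent of $\iota$. The elements $X_{m+1},T_{m+1},\dots,T_{n-1}$ commute with $\varepsilon$ and satisfy the relations of the affine Hecke algebra. We write $P'$, $t'_l$ and $T'[\,\cdots]$ for the elements of §§2–3 formed from them. The zonal spherical function $\psi_\lambda$ is defined by $\varepsilon P'hv=\psi_\lambda(h)v$.

Let $\Sigma_j=T_\sigma$, where $\sigma$ interchanges the blocks $(m-j+1,\dots,m)$ and $(m+1,\dots,m+j)$ and preserves the order in each. For $0\le j\le m$, $d+j\le n'$ and $a\in\{1,\dots,N\}^d$ put
$$
T_{(j,a)}=t_1'(x^{a_1})\cdots t_d'(x^{a_d})\,\Gamma\,\Sigma_j,\qquad\Gamma=\prod_{l=1}^j\bigl(T_{m+d+l-1}\cdots T_{m+l}\bigr),
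$$
with the product in increasing order of $l$.

A double coset of $G(r,1,m)\times S_{n'}$ is determined by the multiset of non-zero entries in the lower right $n'\times n'$ block. In the group, $T_{(j,a)}$ becomes a matrix whose block has $n'-j$ non-zero entries, with exponents $a_1,\dots,a_d,0,\dots,0$. So these words represent all double cosets.

**Theorem 7.1.** *Let $c_\lambda$, $A_\lambda(k)$ and $h_s(k)$ be formed with $r+1$ and $n'$ in place of $r$ and $n$, and with the parameters*
$$
Q'=(Q_0',\dots,Q_r')=(q^mQ_0,\ Q_1,\dots,Q_N,\ q^{-1}Q_0).
$$
*Then*
$$
\frac{\psi_\lambda(T_{(j,a)})}{\iota(T_{(j,a)})}=c_\lambda\sum_kA_\lambda(k)\,q^{(n'-d-j)|k|}\prod_{i=1}^r\frac{(q^{1-m+k_i}Q_i'/Q_0;q)_j}{(q^{1-m}Q_i'/Q_0;q)_j}\ \prod_{l=1}^dh_{a_l}(k).
$$

In the rest of this section $x_\lambda$ is formed with $Q'$. On the image of $\varepsilon$ in the module, the joint eigenvalues of $X_{m+1},\dots,X_n$ are permutations of $x_\lambda$. So a symmetric polynomial in these elements acts on $v$ by its value at $x_\lambda$. Put
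$$
\gamma(x)=\frac{x}{x-q^{m-1}Q_0}.
$$
Since $\lambda_r\le m$, this function is regular at every entry of $x_\lambda$.

**Lemma 7.2.** *For $j\le\min(m,n')$,*
$$
{m\brack j}_q\,\varepsilon\Sigma_jv=\prod_{s=0}^{j-1}(q^m-q^s)\;\gamma(X_{m+1})\cdots\gamma(X_{m+j})\,v .
$$

*Proof.* Put $\theta_u=1+(u-1)\gamma$. For $i\le\min(m,n')$ let $P_{m+i}$ be the symmetriser of $\mathcal F_{m+i}$, and let $P_i'$ be the symmetriser for $T_{m+1},\dots,T_{m+i-1}$. We first show that
$$
\sum_{j=0}^i{m\brack j}_q{i\brack j}_qP_i'\,\varepsilon\Sigma_jv={m+i\brack i}_q\varepsilon P_{m+i}v=\prod_{l=1}^i\theta_{q^m}(X_{m+l})\,v.\tag{7.1}
$$
The first equality is the decomposition of $S_{m+i}$ into double cosets of $S_m\times S_i$.

For the second equality we decompose $v$ under $\mathcal H_{m+i}$, so that we may assume $n'=i$. If $\lambda_r>0$, both sides vanish, because the module does not occur in $V_n$ and $\theta_{q^m}(q^{-1}Q_0)=0$. If $\lambda_r=0$, we drop this coordinate. The module is then $U_{\lambda+me_0}$, the idempotent $\varepsilon$ acts by restriction to the words starting with $m$ zeros, and $v$ is the characteristic function of these words. By Lemma 2.2, $\varepsilon P$ multiplies $v$ by
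$$
\frac{\pi_{me_0}(Q)\,\pi_\lambda(q^mQ_0,Q_1,\dots,Q_N)}{\pi_{\lambda+me_0}(Q)}={m+i\brack i}_q^{-1}\prod_{l=1}^i\frac{q^m(qx_l-Q_0)}{qx_l-q^mQ_0},
$$
where $x=x_\lambda$. The $l$-th factor is $\theta_{q^m}(x_l)$, so (7.1) holds.

We have $P_i'\varepsilon\Sigma_iv=\varepsilon\Sigma_iv$, because $T_{m+l}\Sigma_i=\Sigma_iT_{m-i+l}$ for $1\le l<i$. So the lemma follows from (7.1) by induction on $i$, once we prove
$$
\theta_u^{\otimes i}\equiv\sum_{j=0}^i{i\brack j}_q\prod_{s=0}^{j-1}(u-q^s)\ \gamma^{\otimes j}\otimes1^{\otimes(i-j)}.\tag{7.2}
$$
Here tensor products denote products of functions of consecutive variables, and $\equiv$ means equality after Hecke symmetrisation.

By (3.2),
$$
\theta_{qa}\otimes\theta_b-\theta_{qb}\otimes\theta_a=(a-b)(q-T_1)(\gamma\otimes1).
$$
So in any two adjacent positions we may replace $\theta_{qa}\otimes\theta_b$ by $\theta_{qb}\otimes\theta_a$. Write the first factor of $\theta_u^{\otimes i}$ as $\theta_{q^{i-1}}+(u-q^{i-1})\gamma$ and apply this rule $i-1$ times. This gives
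$$
\theta_u^{\otimes i}\equiv\theta_{qu}^{\otimes(i-1)}\otimes1+(u-q^{i-1})\,\gamma\otimes\theta_u^{\otimes(i-1)},
$$
also in the presence of further tensor factors. Now (7.2) follows by induction from
$$
{i\brack j}_q(u-q^{j-1})={i-1\brack j}_qq^{j-1}(qu-1)+{i-1\brack j-1}_q(u-q^{i-1}),
$$
which combines the two $q$-Pascal rules. ∎

*Proof of Theorem 7.1.* The map $g\mapsto g(X_{m+1},\dots,X_n)v$ intertwines the representation (2.1) in $n'$ variables with the action of $X_{m+1},T_{m+1},\dots,T_{n-1}$. Hence, for polynomials $f_l$,
$$
\psi_\lambda\bigl(T'[f_1,\dots,f_{n'}]\bigr)=\bigl(PT[f_1,\dots,f_{n'}]\cdot1\bigr)(x_\lambda).
$$
The right hand side is a polynomial in $Q'$, and for generic $Q'$ it is given by the last expression in Theorem 5.1. For our $Q'$ the only denominator in that expression which could vanish is $(q^{-m};q)_{k_r}$. It is non-zero because $k_r\le\lambda_r\le m$. So the formula remains valid. By expansion in $y$ it also holds when some $f_l$ are of the form $\kappa_{yq^s}$ with $y$ an indeterminate.

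The braid relations give
$$
\Gamma\,t_1'(f_1)\cdots t_j'(f_j)=t'_{d+1}(f_1)\cdots t'_{d+j}(f_j).
$$
The product in (3.1) telescopes along a geometric progression, so that
$$
t_1'(\kappa_{yq^{j-1}})\cdots t'_j(\kappa_y)\,v=\kappa_y(X_{m+1})\cdots\kappa_y(X_{m+j})\,v .
$$
This vector is regular at $y=q^{1-m}/Q_0$, where $\kappa_y$ is a multiple of $\gamma$. By Lemma 7.2, $\varepsilon T_{(j,a)}v$ is therefore a non-zero constant, independent of $\lambda$, times the value at $y=q^{1-m}/Q_0$ of
$$
T'[x^{a_1},\dots,x^{a_d},\ \kappa_{yq^{j-1}},\dots,\kappa_y,\ 1,\dots,1]\,v.
$$
Now apply Theorem 5.1 and (5.2), and divide by the case $\lambda=n'e_0$, for which $\psi_\lambda=\iota$. ∎

*Remark 7.3.* For $r=2$ the element $T_{(j,a)}$ is, up to a scalar, a word with $j^2+dj+d(2m+1)+\binom d2$ letters. This is the length of the corresponding signed permutation, so the word is reduced. Thus Corollary 5.2 and Theorem 7.1 give the formulas asked for in [24] for every maximal parabolic subalgebra in type $B_n$, with both parameters generic. The parameter values which come from finite classical groups were treated by Stanton [22]. The case $r=1$ of Theorem 7.1 is type $A_{n-1}$. In that case the passage from $r$ to $r+1$ is the relation with type $B$ studied by Poulain d'Andecy and Zaimi [18].

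*Remark 7.4.* Let $p$ divide $r$, and suppose that multiplication by a primitive $p$-th root of unity permutes the $Q_i$. Multiplying $T_0$ by this root defines an automorphism of $\mathcal H_n$, whose fixed algebra $\mathcal H'$ is the Hecke algebra of $G(r,p,n)$, cf. [2]. Then $P\mathcal H'P$ is the fixed subalgebra of $P\mathcal H_nP\cong\mathbb K^{\mathcal C_n}$. So its characters are the restrictions of the $\phi_\lambda$, one for each orbit in $\mathcal C_n$. Hence (5.3), with $a_1+\dots+a_n$ divisible by $p$, also gives the zonal spherical functions of $\mathcal H'$ with respect to $\mathcal F_n$.
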